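\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Localized eigenvalue bounds]{Localized eigenvalue bounds for complex potentials\\ at the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in Frank's eigenvalue bound for Schr\"odinger operators with complex potentials, at the critical exponent $(d+1)/2$, the integral over $\R^d$ can be replaced by the integral over a single tube. The constant is uniform, and the tube is wider than a Knapp tube by an arbitrarily small power, which cannot be dispensed with. There are analogous bounds for long-range potentials and for positive eigenvalues. The proof combines the decoupling theorem of Bourgain and Demeter with a transversality argument that compensates for the $\epsilon$-loss in that theorem.
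\end{abstract}

\maketitle

\subsection*{Introduction and main result}

A Schr\"odinger operator $-\Delta+V$ in $L_2(\R^d)$ with a decaying complex potential can have eigenvalues close to any point of $[0,\infty)$. One would like to know how large $V$ must be in order to produce a given eigenvalue $\lambda$, and on what kind of set it must be large. The first question was answered for $d=1$ in \cite{AbAsDa}. For $d\geq2$ and $0<\gamma\leq1/2$, Frank \cite{Fr1} deduced from the uniform Sobolev inequalities of \cite{KeRuSo} that
\begin{equation}\label{eq:frank}
|\lambda|^\gamma\leq D_{\gamma,d}\int_{\R^d}|V|^{\gamma+d/2}\,dx\,.
\end{equation}
This is part of a conjecture of Laptev and Safronov \cite{LaSa}. The value $\gamma=1/2$ is critical: B\"ogli and Cuenin \cite{BoCu} showed that \eqref{eq:frank} fails for all larger $\gamma$. Concerning the second question, Cuenin \cite{Cu} extended a one-dimensional result of \cite{DaNa} and proved, for the same $\gamma$, that
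\begin{equation}\label{eq:cuenin}
|\lambda|^\gamma\leq D_{\gamma,d}\,\sup_y\int_{\R^d}|V(x)|^{\gamma+d/2}e^{-\im\sqrt\lambda\,|x-y|}\,dx\,.
\end{equation}
Thus it is essentially a ball of radius $1/\im\sqrt\lambda$ that matters. The potentials in \cite{BoCu}, on the other hand, live on a thin tube inside this ball.

In this paper we show that one thin tube always suffices, even at the critical exponent. For $\lambda\in\C\setminus[0,\infty)$ let
$$
\delta(\lambda):=\dist(\lambda,[0,\infty))\,,\qquad R_\lambda:=|\lambda|/\delta(\lambda)\geq1\,.
$$
An \emph{$a\times b$ tube} is a solid circular cylinder of length $a$ and radius $b$, in any position. We put
$$
M_\beta:=\sup\left\{\int_T|V|^{\gamma+d/2}\,dx:\ T\ \text{is a}\ |\lambda|^{-1/2}R_\lambda\times|\lambda|^{-1/2}R_\lambda^\beta\ \text{tube}\right\}.
$$
These tubes have length comparable to $1/\im\sqrt\lambda$. For $\beta=1$ they are essentially the balls in \eqref{eq:cuenin}, and for $\beta=1/2$ they are the Knapp tubes of \cite{BoCu}. We call $\lambda$ an eigenvalue if $-\Delta\psi+V\psi=\lambda\psi$ for some $0\neq\psi\in H^1(\R^d)$.

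\begin{theorem}\label{main}
Let $d\geq2$, $0<\gamma\leq1/2$ and $1/2<\beta\leq1$. Then every eigenvalue $\lambda\in\C\setminus[0,\infty)$ of $-\Delta+V$ satisfies $|\lambda|^\gamma\leq D_{\gamma,d,\beta}\,M_\beta$. More precisely, for every $0<\theta\leq1$,
\begin{equation}\label{eq:main}
|\lambda|^\gamma\leq D_{\gamma,d,\beta,\theta}\ M_{1/2}^{1-\theta}\,M_\beta^{\theta}\,.
\end{equation}
The constants do not depend on $V$ or $\lambda$.
\end{theorem}

The substance of the theorem is the case $\gamma=1/2$, to which the other cases will be reduced. The theorem implies \eqref{eq:frank} and \eqref{eq:cuenin}. If $|V|$ is evenly spread over a ball of radius $1/\im\sqrt\lambda$, it gains a factor $R_\lambda^{-(1-\beta)(d-1)}$ over both. At the critical exponent neither $\beta=1/2$ nor $\theta=0$ is allowed, because of the following example.

\begin{theorem}\label{sharp}
Let $d\geq2$. For arbitrarily large $R$ there is a bounded potential $V$, supported in a ball of radius $C_dR$, such that $1+i/R$ is an eigenvalue of $-\Delta+V$ and
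$$
\int_T|V|^{(d+1)/2}\,dx\leq C_d\,(\log R)^{-(d-1)/2}\qquad\text{for all $R\times R^{1/2}$ tubes $T$.}
$$
\end{theorem}

Hence for $\gamma=1/2$ the bound $|\lambda|^{1/2}\leq DM_\beta$ holds if and only if $\beta>1/2$. By covering, the example excludes all radii $o((R\log R)^{1/2})$. We do not know whether the radius $(R\log R)^{1/2}$ suffices, and we make no claim of optimality for $\gamma<1/2$. Below we also extend Theorem \ref{main} to $\gamma>1/2$, and we prove a version which depends only on $|\lambda|$ and covers positive eigenvalues.

\medskip

The closest result in harmonic analysis is due to Carbery, Iliopoulou and Wang \cite{CaIlWa}. They proved a weighted Stein--Tomas inequality in which the $L_{(d+1)/2}$-norm of the weight is taken over $R\times R^{1/2}$ tubes, at the cost of a factor $R^\epsilon$, and they noted that this factor cannot be omitted. Widening the tubes does not by itself absorb this factor, since $M_\beta=M_{1/2}$ for a potential supported in one Knapp tube. The new step is Lemma \ref{cross}: a weight which is pointwise not too large, and which has bounded mass in the wider tubes, hardly couples waves travelling in different directions. An induction over angular scales then gives a power gain for the large values of the weight, and this pays for all $\epsilon$-losses. On flat tori, critical estimates without loss have been obtained, after giving up a power of the frequency in the spectral or time window, in \cite{BlHuSo,Pe,Qu}. Theorem \ref{sharp} combines Bourgain's example of Weyl sums \cite{Bo} with the method of \cite{BoCu}.

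\subsection*{Proofs}

Throughout,
$$
q:=\frac{d+1}2\,,\qquad p:=\frac{2(d+1)}{d-1}\,,\qquad\text{so that}\quad\frac1q+\frac2p=1\,.
$$
A weight is a non-negative measurable function, a dyadic number is an integer power of $2$, and $m(D)$ is the Fourier multiplier with symbol $m$. The constants implicit in $\lesssim$ and the constants $c,C>0$ may depend on $d,\gamma,\beta,\theta$. An inequality containing $\epsilon$ (or an unspecified exponent $N$) holds for every small $\epsilon>0$ (every $N$), with a constant depending on it.

Let $r:=\gamma+d/2\in(d/2,q]$. We may assume that $0<M_\beta<\infty$ and, by scaling, that $|\lambda|=1$. Sobolev's inequality on unit cubes gives
\begin{equation}\label{eq:sob}
\int w|\psi|^2\,dx\lesssim\sup_y\|w\|_{L_r(B_1(y))}\,\|\psi\|_{H^1}^2\,.
\end{equation}
Write $\cR:=(-\Delta-\lambda)^{-1}$. An eigenfunction satisfies $\psi=-\cR V\psi$, and therefore $|V|^{1/2}\psi$ is a non-zero element of $L_2$ and $\||V|^{1/2}\cR|V|^{1/2}\|\geq1$. This is the Birman--Schwinger principle, used as in \cite{AbAsDa,Fr1}. It reduces Theorem \ref{main} to the inequality
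\begin{equation}\label{eq:bs}
\left\||V|^{1/2}\cR|V|^{1/2}\right\|^r\lesssim M_{1/2}^{1-\theta}M_\beta^\theta\,,\qquad|\lambda|=1\,,\ \lambda\neq1\,.
\end{equation}
By \eqref{eq:sob}, this inequality holds if $\cR$ is replaced by any multiplier with symbol $O((1+|\xi|^2)^{-1})$. In particular it holds if $\delta(\lambda)\geq1/4$. Otherwise, after complex conjugation and a dilation by a bounded factor, we may take $\lambda=1+i\delta$ with $0<\delta\leq1/2$.

We decompose the resolvent according to the time in
$$
(|\xi|^2-\lambda)^{-1}=i\int_0^\infty e^{-\delta t}e^{-it(|\xi|^2-1)}\,dt\,.
$$
Let $R_0$ be dyadic with $1/2<\delta R_0\leq1$. Fix a smooth $\phi$ which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$, and fix $\zeta\in C_c^\infty(1/2,3/2)$ which equals $1$ near $1$. For dyadic $1\leq R<R_0$ let $a_R(t):=ie^{-\delta Rt}(\phi(t)-\phi(2t))$, and let $a_{R_0}(t):=ie^{-\delta R_0t}(1-\phi(2t))$. These functions are supported in $[1/2,\infty)$ and are uniformly bounded in Schwartz space. Put
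$$
m_R(\xi):=\zeta(|\xi|)\int a_R(t/R)\,e^{-it(|\xi|^2-1)}\,dt\,,\qquad G_R:=m_R(D)\,,\qquad G:=\sum_{1\leq R\leq R_0}G_R\,.
$$
The symbol of $\cR-G$ is $O((1+|\xi|^2)^{-1})$, so we only have to deal with $G$. The symbol and the convolution kernel of $G_R$ are radial and satisfy
\begin{align}
|m_R(\xi)|&\lesssim R\left(1+R\big||\xi|-1\big|\right)^{-N},\label{eq:symbol}\\
|G_R(x)|&\lesssim R^{-(d-1)/2}(1+|x|/R)^{-N},\qquad|G_R(x)|\lesssim R^{-N}\quad\text{if}\ |x|\leq R/4\,.\label{eq:kernel}
\end{align}
To see \eqref{eq:kernel}, note that the kernel is the convolution of a fixed Schwartz function with
$$
R^{1-d/2}\int a_R(t)\,t^{-d/2}e^{iR(t+y^2/4t)}\,dt\,,\qquad y=|x|/R\,.
$$
The only critical point is $t=y/2$, where the second derivative of the phase is $4R/y$. One applies van der Corput's lemma for $t\sim y$ and integrates by parts elsewhere. For $y\leq1/2$ only the latter is needed.

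The following almost orthogonality estimate is the heart of the paper. We prove it in the last section.

\begin{lemma}\label{key}
Let $1/2<\beta\leq1$, $0<\theta\leq1$, $0<\eta\leq1$, let $i,j,k\geq0$ be integers and let $R=2^k$. Let $w$ and $v$ be weights whose non-zero values lie in $(2^{-i-1},2^{-i}]$ and $(2^{-j-1},2^{-j}]$, respectively. Assume that both have $L_q$-norm at most $1$ on every $R\times R^\beta$ tube and at most $\eta$ on every $R\times R^{1/2}$ tube. Then
$$
\left\|w^{1/2}G_R\,v^{1/2}\right\|\lesssim\eta^{1-\theta}\,2^{-c(|i-k|+|j-k|)}\,.
$$
\end{lemma}

Suppose that a weight $w\leq1$ satisfies the two tube conditions of the lemma with some $R_1$ in place of $R$. Then it satisfies them for all $R\leq R_1$. Let $f_j$ denote the restriction of $f$ to $\{2^{-j-1}<w\leq2^{-j}\}$. The lemma bounds $\sum_{R\leq R_1}|(g,w^{1/2}G_Rw^{1/2}f)|$ by a constant times
$$
\eta^{1-\theta}\sum_k\Big(\sum_i2^{-c|i-k|}\|g_i\|_2\Big)\Big(\sum_j2^{-c|j-k|}\|f_j\|_2\Big)\lesssim\eta^{1-\theta}\|g\|_2\|f\|_2\,.
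$$
Hence
\begin{equation}\label{eq:sum}
\Big\|\sum_{R\leq R_1}w^{1/2}G_R\,w^{1/2}\Big\|\lesssim\eta^{1-\theta}\,.
\end{equation}

It remains to replace $|V|$ by a bounded weight. Let $\chi$ be an even Schwartz function whose Fourier transform equals $1$ for $|\xi|\leq2$, and put $w:=|V|*|\chi|$. If $u$ is in the range of $G$ or $G^*$, then $u=\chi*u$, so $|u|^2\lesssim|\chi|*|u|^2$ and $\int|V||u|^2\lesssim\int w|u|^2$. Using this twice, we obtain
\begin{equation}\label{eq:smooth}
\left\||V|^{1/2}G|V|^{1/2}\right\|\lesssim\left\|w^{1/2}Gw^{1/2}\right\|.
\end{equation}
We have $\|w\|_\infty^r\lesssim M_{1/2}$. For $\alpha\in\{1/2,\beta\}$ and any $R_0\times R_0^\alpha$ tube $T$, Minkowski's inequality gives $\|w\|_{L_r(T)}^r\lesssim M_\alpha$, and since $r\leq q$ it follows that $\|w\|_{L_q(T)}^r\lesssim M_\alpha$. Thus \eqref{eq:sum} applies to $cM_\beta^{-1/r}w$ with $R_1=R_0$ and $\eta=(M_{1/2}/M_\beta)^{1/r}$. This proves \eqref{eq:bs} and Theorem \ref{main}.

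\medskip

We turn to Theorem \ref{sharp}. For a large integer $J$ let $L:=J^{d+2}$, $R:=L^2$, $\lambda:=1+i/R$ and
$$
S(x):=\sum_{n\in\{1,\dots,J\}^{d-1}}e^{i\xi_n\cdot x}\,,\qquad\xi_n:=\Big(\frac nL,\,1-\frac{|n|^2}{2L^2}\Big)\,.
$$
Write $x=(x',x_d)$. The function $|S|$ has period $2\pi L$ in each coordinate of $x'$ and period $4\pi R$ in $x_d$. The mean value of $|S|^p$ is
$$
I=\int_0^1\Big(\int_0^1\Big|\sum_{n=1}^Je^{2\pi i(ny+n^2t)}\Big|^p\,dy\Big)^{d-1}dt\gtrsim J^{d+1}\log J\,.
$$
Indeed, let $l\leq J^{1/2}$ be odd, let $a$ be coprime to $l$ and let $j$ be any integer. If $|t-a/l|\leq10^{-2}J^{-2}$ and $|y-j/l|\leq10^{-2}J^{-1}$, we split the sum into blocks of length $l$. Since the complete Gauss sum has modulus $l^{1/2}$, the sum has modulus at least $cJl^{-1/2}-O(l)\gtrsim Jl^{-1/2}$. So each fraction $a/l$ contributes at least $cJ^{-2}\big((l/J)(Jl^{-1/2})^p\big)^{d-1}=cJ^{d+1}l^{-2}$, and summing over the fractions gives the claim.

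Let $B:=[0,4\pi JL]^{d-1}\times[0,4\pi R]$ and $w:=|S|^{p-2}1_B$, so that $w^q=|S|^p1_B$. For every $R\times L$ tube $T$,
\begin{equation}\label{eq:weyltube}
\int_Tw^q\,dx\lesssim R^qI\,.
\end{equation}
If the angle between $T$ and the $x_d$-axis is at most $\pi/4$, this follows from periodicity, because the sections of $T$ at fixed $x_d$ have diameter $O(L)$. Otherwise $|T\cap B|\lesssim JL^d$, and we use $|S|^p\leq J^{2d+2}$ and $J^{2d+3}L^d=J^{d+1}R^q$.

Let $u(x):=\chi_0(x'/(JL),x_d/R)\,S(x)$, where $\chi_0\in C_c^\infty(\R^d)$ equals $1$ on $[0,4\pi]^d$. Then $\int w|u|^2=I|B|$. Since $|\xi_n|^2=1+O(1/R)$ and $|\xi_n'|\lesssim J/L$, the orthogonality of the exponentials in $x'$ gives
$$
\big(u,(\im\cR)^{-1}u\big)=R^{-1}\|u\|_2^2+R\,\|(\Delta+1)u\|_2^2\lesssim R^{-1}J^{d-1}|B|\,.
$$
Therefore $\mu:=\|w^{1/2}(\im\cR)w^{1/2}\|\gtrsim RIJ^{1-d}$.

Now we follow \cite{BoCu}. The operator $w^{1/2}(\im\cR)w^{1/2}$ is compact and non-negative and commutes with complex conjugation, so it has a real eigenfunction $f$ with eigenvalue $\mu$. The function $\psi:=\cR w^{1/2}f$ satisfies $w^{1/2}\im\psi=\mu f$, and hence $(-\Delta-\lambda)\psi=\mu^{-1}w\im\psi$. Thus $\lambda$ is an eigenvalue for $V:=-\mu^{-1}w\,(\im\psi)/\psi$, where $V:=0$ on $\{\psi=0\}$. Since $|V|\leq w/\mu$, inequality \eqref{eq:weyltube} yields $\int_T|V|^q\lesssim(J^{d+1}/I)^{(d-1)/2}$. This proves Theorem \ref{sharp}.

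\subsection*{Extension to long-range potentials}

For $\gamma>1/2$ the substitute for \eqref{eq:frank} is the bound $\delta(\lambda)^{\gamma-1/2}|\lambda|^{1/2}\lesssim\int|V|^{\gamma+d/2}$ of \cite{Fr2}. It localizes in the same way.

\begin{theorem}\label{long}
Let $d\geq2$, $\gamma>1/2$, $1/2<\beta\leq1$ and $0<\theta\leq1$. Then every eigenvalue $\lambda\in\C\setminus[0,\infty)$ of $-\Delta+V$ satisfies
$$
\delta(\lambda)^{\gamma-1/2}|\lambda|^{1/2}\leq D_{\gamma,d,\beta,\theta}\ M_{1/2}^{1-\theta}\,M_\beta^\theta\,.
$$
\end{theorem}

The potentials of \cite{BoCu} have the eigenvalue $1+i/R$ and satisfy $|V|\lesssim1/R$, so the bound fails for $\beta<1/2$. The case $\beta=1/2$ is not decided here.

For the proof let $|\lambda|=1$, $\delta:=\delta(\lambda)$ and $w:=|V|1_{\{|V|>\delta/2\}}$. Define $X$ by $X^q:=\delta^{1/2-\gamma}M_{1/2}^{1-\theta}M_\beta^\theta$. Since $w^q\lesssim\delta^{1/2-\gamma}|V|^{\gamma+d/2}$, the case $r=q$ of \eqref{eq:bs} gives $\|w^{1/2}\cR w^{1/2}\|\lesssim X$. Moreover $\|\cR w^{1/2}\|^2=\|w^{1/2}\cR\|^2\lesssim X/\delta$. This follows from $\cR^*\cR=\im\cR/\im\lambda$ if $\delta<1/2$, and from \eqref{eq:sob} otherwise. We split $V$ at the level $\delta/2$ in the equation $\psi=-\cR V\psi$. Since $\|\cR\|=1/\delta$, we find $\|\psi\|_2\leq2\|\cR w^{1/2}\|\,\|w^{1/2}\psi\|_2$, and then
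$$
0<\|w^{1/2}\psi\|_2\leq\|w^{1/2}\cR w^{1/2}\|\,\|w^{1/2}\psi\|_2+\tfrac\delta2\,\|w^{1/2}\cR\|\,\|\psi\|_2\lesssim X\|w^{1/2}\psi\|_2\,.
$$
Hence $X\gtrsim1$, as claimed.

\subsection*{Extension to positive eigenvalues}

As $\lambda$ approaches $(0,\infty)$, the tubes in Theorem \ref{main} exhaust $\R^d$. A localization which survives this limit is obtained by letting the radius grow with $|x|$. For a line $\ell\subset\R^d$ let
$$
P_\ell:=\left\{x\in\R^d:\ |\lambda|^{1/2}\dist(x,\ell)\leq\big(1+|\lambda|^{1/2}|x|\big)^\beta\right\}.
$$

\begin{theorem}\label{parab}
Let $d\geq2$, $0<\gamma\leq1/2$ and $1/2<\beta<1$. Then every eigenvalue $\lambda\in\C\setminus\{0\}$ of $-\Delta+V$ satisfies
$$
|\lambda|^\gamma\leq D_{\gamma,d,\beta}\ \sup_\ell\int_{P_\ell}|V|^{\gamma+d/2}\,dx\,.
$$
\end{theorem}

For $\gamma=\beta=1/2$ this is false, as one sees by moving the potentials of Theorem \ref{sharp} to a distance of order $R$ from the origin. If $|V|\lesssim(1+|x|)^{-\rho}$ with any $\rho>1$, the right side is finite for $\gamma=1/2$ and $\beta$ close to $1/2$, whereas \eqref{eq:frank} requires $\rho>2d/(d+1)$.

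To prove the theorem, let $|\lambda|=1$. The set $P_\ell$ contains the sets
$$
Z_{\ell,\rho}:=\{x:\ \dist(x,\ell)\leq\rho^\beta,\ 1+|x|\geq\rho\}\,,\qquad\rho\geq1\,.
$$
It suffices to show that $\||V|^{1/2}\cR|V|^{1/2}\|\lesssim\sup_{\ell,\rho}\|V\|_{L_r(Z_{\ell,\rho})}$, uniformly for spectral parameters in $\C\setminus[0,\infty)$ of modulus between $1$ and $2$. As in \cite{FrSi}, this also covers the eigenvalue $\lambda=1$, because $-(-\Delta-1-i\delta)^{-1}V\psi\to\psi$ in $H^1$ as $\delta\to0$, by dominated convergence in Fourier space. A dilate of $Z_{\ell,\rho}$ by a bounded factor is covered by $O(1)$ sets of this family, and a translate by $y$ is covered by $O((1+|y|)^{d-1})$ of them. So the reductions of the proof of Theorem \ref{main}, including \eqref{eq:smooth}, apply. We are left with showing that
$$
\|w^{1/2}Gw^{1/2}\|\lesssim1\qquad\text{if}\quad0\leq w\leq1\quad\text{and}\quad\sup_{\ell,\rho}\|w\|_{L_q(Z_{\ell,\rho})}\leq1\,.
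$$

Choose $\alpha>1$ with $\beta':=\beta/\alpha^2>1/2$. Let $\rho_0:=1$, $\rho_1:=200^{1/(\alpha-1)}$ and $\rho_{k+1}:=\rho_k^\alpha$ for $k\geq1$. Let $w_k$ be the restriction of $w$ to $\{\rho_k\leq1+|x|<\rho_{k+1}\}$, and put $A_{lk}:=\|w_l^{1/2}Gw_k^{1/2}\|=A_{kl}$. By Schur's test it is enough to prove that $A_{lk}\lesssim2^{-c|l-k|}$.

First let $l\in\{k,k+1\}$ and $R_1:=8\rho_{k+2}$. Since $R_1^{\beta'}\lesssim\rho_k^\beta$, the weight $w_k+w_{k+1}$ has bounded $L_q$-norm on $R_1\times R_1^{\beta'}$ tubes. So \eqref{eq:sum}, with $\beta'$ in place of $\beta$, controls the terms $G_R$ with $R\leq R_1$. The second bound in \eqref{eq:kernel} controls the others. Hence $A_{lk}\lesssim1$.

Next let $l\geq k+2$. Then only points with $|x|\geq100\max\{1,|y|\}$ enter the kernel $G(x-y)$. Write $G$ as a finite sum of operators $\chi_e(D)G$, where $0\leq\chi_e\leq1$ is smooth and supported within the angle $\pi/8$ of a unit vector $e$. Integration by parts in $\xi$ shows that the kernel of $\chi_e(D)G_R$ at $z$ is $O((R+|z|)^{-N})$ if $z\cdot e\leq|z|/10$, since there $|z-2t\xi|\gtrsim|z|+t$. The same holds for $\chi_e(D)G_R^*$ if $z\cdot e\geq-|z|/10$. Thus, at the points in question, the kernels of $\chi_e(D)G$ and of $1_{\{x\cdot e\geq0\}}\,\chi_e(D)(G-G^*)$ differ by $O(|x|^{-N})$. Since $\im\cR\geq0$, the multiplier $F:=\im G+C$ is non-negative for a suitable $C$, and so
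$$
\|w_l^{1/2}\chi_e(D)Fw_k^{1/2}\|^2\leq\|w_l^{1/2}Fw_l^{1/2}\|\,\|w_k^{1/2}Fw_k^{1/2}\|\leq(A_{ll}+C)(A_{kk}+C)\,.
$$
Hence $A_{lk}\lesssim1$ for all $l$ and $k$.

Finally, the shell $\{\rho\leq|x|\leq2\rho\}$ is covered by $O(\rho^{(1-\beta)(d-1)})$ sets $Z_{\ell,\rho}$. By H\"older's inequality the integral of $w$ over it is $O(\rho^{d-1-\nu})$, where $\nu:=(\beta-1/2)(d-1)/q>0$. Since $|G(z)|\lesssim|z|^{-(d-1)/2}$ by \eqref{eq:kernel}, the Hilbert--Schmidt norm gives $A_{lk}^2\lesssim\rho_{k+1}^d\,\rho_l^{-\nu}$ for $l\geq k+2$. When $l-k$ exceeds a constant, this is at most $\rho_l^{-\nu/2}\lesssim2^{-cl}$. Theorem \ref{parab} follows.

\subsection*{Proof of Lemma \ref{key}}

We begin with some geometry. For dyadic $s\leq1$, divide the faces of $[-1,1]^d$ into cubes of side $s$ and project them radially onto the unit sphere $\mathbb S^{d-1}$. This gives nested partitions $\cC_s$ of the sphere into \emph{cells} of diameter $\sim s$ and measure $\sim s^{d-1}$. For $\sigma\in\cC_s$ we fix a point $\omega_\sigma\in\sigma$ and put
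$$
\tilde\sigma:=\{\omega\in\mathbb S^{d-1}:\dist(\omega,\sigma)\leq s/4\}\,,\qquad\sigma^*:=\{\xi:\ \xi/|\xi|\in\tilde\sigma,\ \big||\xi|-1\big|\leq s^2/4\}\,.
$$
If $\tau\subset\sigma$, then $\tilde\tau\subset\tilde\sigma$ and $\tau^*\subset\sigma^*$. Any two vectors in $\tilde\sigma$ make an angle less than $3\pi/4$. We say that $u\in L_2(\R^d)$ \emph{has directions in} $\Omega\subset\mathbb S^{d-1}$ if $\hat u(\xi)=0$ unless $\xi/|\xi|\in\Omega$ and $||\xi|-1|\leq1/2$.

For $\sigma\in\cC_s$ and $L\geq s^{-2}$, the \emph{$(\sigma,L)$-boxes} are the boxes $Q$ of a lattice tiling of $\R^d$ with one side of length $L$ parallel to $\omega_\sigma$ and the other sides of length $sL$. Fix a Schwartz function of modulus at least $1$ on the unit cube with compactly supported Fourier transform, and let $\psi_Q$ be its affine copy adapted to $Q$. If $u$ has directions in $\tilde\sigma$, then multiplication by $\psi_Q$ moves its frequencies $\xi$ by $O(1/(sL))$ and changes $|\xi|^2$ by $O(1/L)$.

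We use two known results, in which $C$ is any fixed constant. The first is the Stein--Tomas theorem \cite[Chapter IX]{St}, integrated in the radial variable: for $\rho\geq1$,
\begin{equation}\label{eq:st}
\|f\|_p^2\lesssim\rho^{-1}\|f\|_2^2\qquad\text{if}\quad\supp\hat f\subset\{\big||\xi|-1\big|\leq C/\rho\}\,.
\end{equation}
The second is the decoupling theorem of Bourgain and Demeter \cite[Theorem 1.1 and Section 7]{BoDe}, in its usual parabolically rescaled form. Let $\sigma\in\cC_s$, let $H\geq1$ be dyadic, and let $\tau$ run through the cells of $\cC_{s/H}$ in $\sigma$. If each $\hat f_\tau$ is supported where $\dist(\xi,\tau)\leq Cs/H$ and $||\xi|-1|\leq Cs^2/H^2$, then
\begin{equation}\label{eq:dec}
\Big\|\sum_\tau f_\tau\Big\|_p^2\lesssim H^\epsilon\sum_\tau\|f_\tau\|_p^2\,.
\end{equation}

Let $R\geq1$ and $b\geq R^{1/2}$. For a non-empty set $\Omega\subset\mathbb S^{d-1}$, let $[w]_\Omega$ be the supremum of $\|w\|_{L_q(T)}$ over all $R\times b$ tubes $T$ with direction in $\Omega$. For $h\geq0$ we call $w$ \emph{$h$-high} if all its non-zero values are at least $h/R$. We define
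\begin{align*}
\cN_{\Omega,h}(u)&:=\sup\Big\{\int w|u|^2\,dx:\ [w]_\Omega\leq1,\ w\ \text{is $h$-high}\Big\}\,,\qquad\cN_\Omega:=\cN_{\Omega,0}\,,\\
\cE(u)&:=R^{-1}\left\|\left(1+R\big||D|-1\big|\right)u\right\|_2^2\,.
\end{align*}
The square root of $\cN_{\Omega,h}$ is a translation invariant seminorm, and it can only increase when $\Omega$ shrinks.

Our first lemma is one step of the iteration behind refined decoupling \cite{GuIoOuWa}, written for weights and with their height recorded.

\begin{lemma}\label{step}
Let $\sigma\in\cC_s$, $\Omega\subset\tilde\sigma$, and let $H\geq1$ be dyadic with $H^2\leq sR^{1/2}$. Let $u=\sum u_\tau$, where $\tau$ runs through the cells of $\cC_{s/H}$ in $\sigma$ and $\supp\hat u_\tau\subset\tau^*$. Then, for $0<h'\leq h$,
\begin{align}
\cN_\Omega(u)&\lesssim H^\epsilon\sum_\tau\cN_\Omega(u_\tau)\,,\label{eq:step0}\\
\cN_{\Omega,h}(u)&\lesssim H^\epsilon\sum_\tau\cN_{\Omega,h'}(u_\tau)+H^{2d}(h'/h)^{1/2}\,\cN_\Omega(u)\,.\label{eq:step}
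\end{align}
\end{lemma}

\begin{proof}
We use the $(\sigma,H^2s^{-2})$-boxes $Q$. Their length is at most $R$ and their width is at most $R^{1/2}$. If $Q$ meets an $R\times b$ tube with direction in $\tilde\sigma$, then it lies in a fixed dilate of that tube. Let $[w]_\Omega\leq1$ and $c_Q:=\|w\|_{L_q(Q)}$. It follows that every weight $W$ with $\|W\|_{L_q(Q)}\leq2c_Q$ for all $Q$ satisfies $[W]_\Omega\leq C_0$, where $C_0$ depends only on $d$.

For $h'\geq0$ call $Q$ \emph{heavy} if $c_Q|Q|^{-1/q}\geq C_0h'/R$. We claim that, for bounded $f$,
\begin{equation}\label{eq:heavy}
\sum_{Q\ \text{heavy}}c_Q\|\psi_Qf\|_p^2\lesssim\cN_{\Omega,h'}(f)\,.
\end{equation}
On each heavy $Q$ take a weight of $L_q$-norm $c_Q$ whose integral against $|f|^2$ equals $c_Q\|f\|_{L_p(Q)}^2$, and add the constant $c_Q|Q|^{-1/q}$. Call the result $W$, with $W:=0$ on the other boxes. Then $W/C_0$ is $h'$-high and $[W/C_0]_\Omega\leq1$. This proves \eqref{eq:heavy} with $1_Q$ in place of $\psi_Q$. Applying this to the lattice translates of $f$ and using the decay of $\psi_Q$, we obtain \eqref{eq:heavy}.

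By H\"older's inequality and \eqref{eq:dec},
$$
\int_Qw|u|^2\,dx\leq c_Q\|\psi_Qu\|_p^2\lesssim H^\epsilon\sum_\tau c_Q\|\psi_Qu_\tau\|_p^2\,.
$$
We sum over the heavy boxes and use \eqref{eq:heavy}. For $h'=0$ all boxes are heavy, and we get \eqref{eq:step0}. For $h'>0$ we get the first term in \eqref{eq:step}. If $w$ is $h$-high and $Q$ is not heavy, then
$$
\int_Qw\,dx\leq(R/h)^{q-1}c_Q^q\lesssim(h'/h)^{q-1}|Q|^{2/p}c_Q\,.
$$
The Fourier transform of $\psi_Qu$ is supported in a box of volume $O(s^{d+1})=O(H^{2d}/|Q|)$. Bernstein's inequality therefore gives $|Q|^{2/p}\|\psi_Qu\|_\infty^2\lesssim H^{2d}\|\psi_Qu\|_p^2$. Since $q-1\geq1/2$, we find $\int_Qw|u|^2\lesssim H^{2d}(h'/h)^{1/2}c_Q\|\psi_Qu\|_p^2$. Summing by means of the case $h'=0$ of \eqref{eq:heavy}, we get the second term in \eqref{eq:step}.
\end{proof}

The second bound in the next lemma is a rescaled form of the inequality of \cite{CaIlWa}. We include its short proof.

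\begin{lemma}\label{ciw}
Let $\sigma\in\cC_s$ with $s\geq R^{-1/2}$, and let $u$ have directions in $\Omega\subset\tilde\sigma$. Then
$$
\cN_\Omega(u)\lesssim(1+Rs/b)^2\,\cE(u)\qquad\text{and}\qquad\cN_\Omega(u)\lesssim(sR^{1/2})^\epsilon\,\cE(u)\,.
$$
\end{lemma}

\begin{proof}
We decompose $u$ dyadically in $1+R||\xi|-1|$ and use the triangle and Schwarz inequalities. It then suffices to assume that $\hat u$ is supported in $\{||\xi|-1|\leq1/\rho\}$, where $1\leq\rho\leq R$, and to prove the bounds with $\rho^{-1}\|u\|_2^2$ in place of $\cE(u)$.

If $[w]_\Omega\leq1$ and $Q$ is a $(\sigma,R)$-box, then $\|w\|_{L_q(Q)}\lesssim(1+Rs/b)^{(d-1)/q}$. By \eqref{eq:st} we have $\sum_Q\|\psi_Qu\|_p^2\lesssim\rho^{-1}\|u\|_2^2$. The first bound follows from H\"older's inequality.

For the second bound we replace $(R,b)$ by $(\rho,\rho^{1/2})$, which increases $\cN_\Omega$. If $s<\rho^{-1/2}$, we also replace $\sigma$ by the smallest cell of size at least $\rho^{-1/2}$ that contains it. So we may assume that $\rho=R$ and $b=R^{1/2}$. Let $\Gamma:=sR^{1/2}$, and let $s_1$ be dyadic with $2\Gamma^\epsilon\leq s_1R^{1/2}<4\Gamma^\epsilon$. If $s\leq s_1$, the first bound suffices. Otherwise let $u_\tau$ be the part of $u$ with directions in the cell $\tau$. Only $O(1)$ cells of size $s$ contribute. We descend from size $s$ to size $s_1$ in $O(1/\epsilon)$ steps with ratios $H\leq2\Gamma^\epsilon$, applying \eqref{eq:step0} in each cell $\tau$ with the set $\Omega\cap\tau$. At size $s_1$ we use the first bound. This gives $\cN_\Omega(u)\lesssim\Gamma^{3\epsilon}R^{-1}\|u\|_2^2$.
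\end{proof}

From now on $b:=R^\beta$ and $\kappa:=(2\beta-1)/(8q)$. We call the $R\times R^{1/2}$ tubes \emph{thin}. The next lemma is where the additional width produces a gain. Its proof uses a Whitney decomposition as in \cite{TaVaVe}, and it counts the tubes crossing a given one, in the spirit of Wolff's hairbrush \cite{Wo}.

\begin{lemma}\label{cross}
Let $R^{-1/2}\leq s_0\leq s\leq1$ be dyadic and let $\sigma\in\cC_s$. Let $u=\sum u_\tau$, where $\tau$ runs through the cells of $\cC_{s_0}$ in $\sigma$ and $u_\tau$ has directions in $\tilde\tau$. If $[w]_{\tilde\sigma}\leq1$ and $w\leq A/R$, then
$$
\int w|u|^2\,dx\lesssim\sum_\tau\int w|u_\tau|^2\,dx+A^{1/4}(s_0R^{1/2})^{-\kappa}\sum_\tau\cE(u_\tau)\,.
$$
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $w$ has compact support. Call two cells of $\cC_t$ neighbours if their distance is at most $2t$. Write $\alpha\sim\alpha'$ if $\alpha,\alpha'\subset\sigma$ are cells of equal size which are not neighbours, but whose parents are. With $u_\alpha:=\sum_{\tau\subset\alpha}u_\tau$ we have
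$$
|u|^2\lesssim\sum_\tau|u_\tau|^2+\sum_{s_0\leq t<s}\ \sum_{\alpha\sim\alpha'\ \text{in}\ \cC_t}|u_\alpha u_{\alpha'}|\,.
$$
Each $\alpha$ has $O(1)$ partners, and $\cE(u_\alpha)\lesssim\sum_{\tau\subset\alpha}\cE(u_\tau)$. So it suffices to prove that, for $\alpha\sim\alpha'$ in $\cC_t$,
\begin{equation}\label{eq:bilinear}
\int w|u_\alpha u_{\alpha'}|\,dx\lesssim A^{1/4}(tR^{1/2})^{-\kappa}\big(\cE(u_\alpha)+\cE(u_{\alpha'})\big)\,.
\end{equation}
The sine of the angle between a vector in $\tilde\alpha$ and a vector in $\tilde\alpha'$ is comparable to $t$. Put
$$
K:=(tR^{1/2})^{2\beta-1}\,,\qquad L:=KR^{1/2}/t\,,\qquad\mu:=(A^q/K)^{1/2}\,.
$$
Then $L\leq R$ and $R^{1/2}\leq tL\leq R^\beta$. We choose $L\times R^{1/2}$ tubes $S_1,S_2,\dots$ with directions in $\tilde\alpha$ such that
$$
\int_{S_n\setminus(S_1\cup\dots\cup S_{n-1})}w^q\,dx\geq\mu L/R\,,
$$
for as long as this is possible. The process stops because $w\in L_q$. Let $w_2$ be the restriction of $w$ to $\bigcup S_n$, and let $w_1:=w-w_2$.

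A thin tube $T$ with direction in $\tilde\alpha$ is covered by at most $2R/L$ parallel $L\times R^{1/2}$ tubes. Since the process has stopped, $\int_Tw_1^q\leq2\mu$.

Now let $T'$ be a thin tube with direction in $\tilde\alpha'$. All those $S_n$ which meet $T'$ lie in a $CR\times CR^\beta$ tube with the same axis as $T'$, and the integral of $w^q$ over this tube is $O(1)$. So there are $O(R/(\mu L))$ of them. Each meets $T'$ in a set of volume $O(R^{d/2}/t)$. Therefore
$$
\int_{T'}w_2^q\,dx\lesssim\frac R{\mu L}\,\frac{R^{d/2}}t\,\frac{A^q}{R^q}=\frac{A^q}{\mu K}=\mu\,.
$$

We apply the second bound of Lemma \ref{ciw}, for thin tubes and with $\epsilon=\kappa$, to all four integrals on the right side of
$$
\int w|u_\alpha u_{\alpha'}|\leq\Big(\int w_1|u_\alpha|^2\int w|u_{\alpha'}|^2\Big)^{1/2}+\Big(\int w|u_\alpha|^2\int w_2|u_{\alpha'}|^2\Big)^{1/2}.
$$
Since $\mu^{1/(2q)}=A^{1/4}(tR^{1/2})^{-2\kappa}$, this gives \eqref{eq:bilinear}.
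\end{proof}

Now let $w$ and $v$ be as in Lemma \ref{key}, and put $n:=|i-k|+|j-k|$. We shall prove the two bounds
\begin{align}
\|w^{1/2}G_Rv^{1/2}\|&\lesssim2^{\epsilon n}\eta^{1-\epsilon}\,,\label{eq:first}\\
\|w^{1/2}G_Rv^{1/2}\|&\lesssim2^{-cn}\,.\label{eq:second}
\end{align}
Their geometric mean with exponents $1-\theta/2$ and $\theta/2$ gives the lemma, once $\epsilon$ is small enough.

\medskip

\emph{Step 1. Proof of \eqref{eq:first}.} We have $w\leq A/R$ with $A:=2^{|i-k|}$. Let $\Gamma:=(A/\eta)^{1/\kappa}$ and let $u$ have directions in $\mathbb S^{d-1}$. If $\Gamma\leq R^{1/2}$, choose a dyadic $s_0$ with $\Gamma\leq s_0R^{1/2}<2\Gamma$ and split $u$ according to the cells of $\cC_{s_0}$. We apply Lemma \ref{cross} in each cell of $\cC_1$, and then Lemma \ref{ciw} for thin tubes to each piece. This gives $\int w|u|^2\lesssim\Gamma^\epsilon\eta\,\cE(u)$. If $\Gamma>R^{1/2}$, the same follows from Lemma \ref{ciw} alone. By \eqref{eq:symbol}, $\cE(|m_R|^{1/2}(D)f)\lesssim\|f\|_2^2$. Hence $\|w^{1/2}|m_R|^{1/2}(D)\|^2\lesssim(A/\eta)^\epsilon\eta$. Together with the corresponding bound for $v$, this proves \eqref{eq:first}.

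\medskip

\emph{Step 2. Angular decomposition.} For \eqref{eq:second} we may assume that $i\leq j$, because the kernel of $G_R$ is even. Let $\tilde m:=(1+R||\xi|-1|)\,|m_R|$. By \eqref{eq:symbol}, $\cE(\tilde m(D)f)\lesssim R\|f\|_2^2$. So Lemma \ref{ciw} gives
\begin{equation}\label{eq:half}
\|w^{1/2}\tilde m(D)\|^2+\|v^{1/2}\tilde m(D)\|^2\lesssim R^{1+\epsilon}\,.
\end{equation}
In particular $\|w^{1/2}G_Rv^{1/2}\|\lesssim2^{3k/4-j/2}$. This implies \eqref{eq:second} if $j\geq2k$ or if $k$ is bounded. We therefore assume that $R$ is large and $j<2k$. Then $n\leq2k$, so errors of size $O(R^{-c})$ are acceptable.

Let $\Gamma:=R^{(2\beta-1)/4}$, and let $s_0$ be dyadic with $\Gamma\leq s_0R^{1/2}<2\Gamma$. Let $H$ be the largest dyadic number with $H^{d+2}\leq\Gamma^\kappa$, and let $A:=H^{4d+3}$. Then
\begin{equation}\label{eq:param}
H\geq R^c\,,\qquad H^2\leq s_0R^{1/2}\,,\qquad A^{1/4}(s_0R^{1/2})^{-\kappa}\leq H^{-1}\,,\qquad Rs_0\leq2b/\Gamma\,.
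\end{equation}
From now on $\tau$ denotes a cell of $\cC_{s_0}$. Choose smooth functions $\chi_\tau\geq0$, supported in $\tau^*$, whose sum is at most $1$ and equals $1$ for $||\xi|-1|\leq s_0^2/8$. We choose them so that each derivative costs $O(s_0^{-2})$ along $\omega_\tau$ and $O(s_0^{-1})$ perpendicular to $\omega_\tau$. Put $G^\tau:=\chi_\tau(D)G_R$. By \eqref{eq:symbol}, $\|G_R-\sum_\tau G^\tau\|\lesssim R^{-1}$. Since $w,v\leq1$, we may replace $G_R$ by $\sum_\tau G^\tau$.

\medskip

\emph{Step 3. A single cell.} With $y:=\dist(x,\R\omega_\tau)$ we have
\begin{equation}\label{eq:kerneltau}
|G^\tau(x)|\lesssim R^{-(d-1)/2}\left(1+|x|/R+y/b\right)^{-N}.
\end{equation}
Without the term $y/b$ this follows from \eqref{eq:kernel}, because the kernel of $\chi_\tau(D)$ has bounded $L_1$-norm with respect to the weight $(1+|x|/R)^N$. On the other hand, each derivative of $\chi_\tau m_R$ perpendicular to $\omega_\tau$ costs $O(Rs_0)$. Hence $|G^\tau(x)|\lesssim R(Rs_0/y)^N\lesssim R\,\Gamma^{-N}(b/y)^N$. Since $\Gamma$ is a positive power of $R$, the two bounds together give \eqref{eq:kerneltau}.

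Let $W$ and $W'$ be any weights with $[W]_{\tilde\tau},[W']_{\tilde\tau}\leq1$. As $Rs_0\lesssim b$, the first bound of Lemma \ref{ciw} gives
\begin{equation}\label{eq:halftau}
\|W^{1/2}(\chi_\tau\tilde m)(D)\|^2\lesssim R\,,
\end{equation}
and the same holds for $W'$. If $W$ is $h$-high, then $\int_TW\leq(R/h)^{(d-1)/2}$ for every $R\times b$ tube $T$ with direction $\omega_\tau$. By \eqref{eq:kerneltau}, the integral of $W$ against any translate of $|G^\tau(\pm x)|$ is then $O(h^{-(d-1)/2})$. From \eqref{eq:halftau} and from Schur's test, respectively, we obtain
\begin{equation}\label{eq:cell}
\|W^{1/2}G^\tau W'^{1/2}\|\lesssim
\begin{cases}
a^{1/2}&\text{if}\ W\leq a/R\ \text{or}\ W'\leq a/R\,,\\
(hh')^{-(d-1)/4}&\text{if $W$ is $h$-high and $W'$ is $h'$-high}\,.
\end{cases}
\end{equation}
This has two consequences. First,
\begin{equation}\label{eq:celllow}
\|w^{1/2}G^\tau v^{1/2}\|\lesssim\min\left\{2^{(k-i)/2},\,2^{(k-j)/2},\,2^{(i+j-2k)(d-1)/4}\right\}\leq2^{-cn}\,.
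\end{equation}
Second, splitting $W'$ at the level $H^{-1/3}/R$, we find
\begin{equation}\label{eq:cellhigh}
\|W^{1/2}G^\tau W'^{1/2}\|\lesssim H^{-1/6}\qquad\text{if $W$ is $H$-high.}
\end{equation}

\medskip

\emph{Step 4. Duality.} Let $\|f\|_2=1$ and $u_\tau:=G^\tau v^{1/2}f$. We have to estimate $\int w|\sum_\tau u_\tau|^2$. Let $W_\tau$ be weights with $[W_\tau]_{\tilde\tau}\leq1$. For functions $g_\tau$ with $\sum_\tau\|g_\tau\|_2^2=1$, put $z_\tau:=(W_\tau^{1/2}G^\tau)^*g_\tau$. Both $\hat u_\tau$ and $\hat z_\tau$ are supported in $\tau^*$. Since $\sum_\tau(g_\tau,W_\tau^{1/2}u_\tau)=(v^{1/2}\sum_\tau z_\tau,f)$, we have
\begin{equation}\label{eq:dual}
\sum_\tau\int W_\tau|u_\tau|^2\,dx\leq\sup_{(g_\tau)}\int v\,\Big|\sum_\tau z_\tau\Big|^2dx\,.
\end{equation}
Taking adjoints in \eqref{eq:half} and \eqref{eq:halftau}, we also have
\begin{equation}\label{eq:energy}
\sum_\tau\cE(u_\tau)\lesssim R^\epsilon\,,\qquad\sum_\tau\cE(z_\tau)\lesssim1\,.
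\end{equation}

\medskip

\emph{Step 5. The case $2^{-i}\leq H/R$.} Here $w,v\leq A/R$, so Lemma \ref{cross} applies to both weights in each cell of $\cC_1$. We use it for $w$, then \eqref{eq:dual} with $W_\tau=w$, and then the lemma for $v$. In view of \eqref{eq:param} and \eqref{eq:energy} this gives
$$
\int w\,\Big|\sum_\tau u_\tau\Big|^2\lesssim\sum_\tau\int w|u_\tau|^2+R^\epsilon H^{-1}\lesssim\sup_\tau\|w^{1/2}G^\tau v^{1/2}\|^2+R^\epsilon H^{-1}\,.
$$
Now \eqref{eq:second} follows from \eqref{eq:celllow}.

\medskip

\emph{Step 6. The case $2^{-i}>H/R$.} Since $H/R$ is dyadic, $w$ is $H$-high. For dyadic $s\in[s_0,1]$ let
$$
\Phi(s):=\sum_{\sigma\in\cC_s}\cN_{\tilde\sigma,H}(u_\sigma)\,,\qquad u_\sigma:=\sum_{\tau\subset\sigma}u_\tau\,.
$$
We claim that, for $s>s_0$ and $s':=\max\{s/H,s_0\}$,
\begin{equation}\label{eq:recursion}
\Phi(s)\lesssim R^\epsilon\left(\Phi(s')+\Phi(s_0)+H^{-1}\right).
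\end{equation}
Let $\sigma\in\cC_s$, and let $W$ be $H$-high with $[W]_{\tilde\sigma}\leq1$. The weight $W1_{\{W\leq A/R\}}$ is still $H$-high. By Lemma \ref{cross}, its integral against $|u_\sigma|^2$ is at most a constant times
$$
\sum_{\tau\subset\sigma}\left(\cN_{\tilde\tau,H}(u_\tau)+H^{-1}\cE(u_\tau)\right).
$$
The weight $W1_{\{W>A/R\}}$ is $A$-high, and $H^{2d}(H/A)^{1/2}=H^{-1}$. We apply \eqref{eq:step} with the ratio $s/s'$ and with $h=A$, $h'=H$, and we bound its last term by Lemma \ref{ciw}. The integral of this second weight against $|u_\sigma|^2$ is thus at most a constant times
$$
R^\epsilon\sum_{\sigma'\in\cC_{s'},\ \sigma'\subset\sigma}\cN_{\tilde\sigma',H}(u_{\sigma'})+R^\epsilon H^{-1}\sum_{\tau\subset\sigma}\cE(u_\tau)\,.
$$
Taking the supremum over $W$, summing over $\sigma$ and using \eqref{eq:energy}, we obtain \eqref{eq:recursion}.

Since $H\geq R^c$, the number of steps from $s=1$ to $s=s_0$ is bounded in terms of $d$ and $\beta$. Hence
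$$
\int w\,\Big|\sum_\tau u_\tau\Big|^2\lesssim\Phi(1)\lesssim R^\epsilon\left(\Phi(s_0)+H^{-1}\right).
$$
To bound $\Phi(s_0)$ we use \eqref{eq:dual} with arbitrary $H$-high weights $W_\tau$. We apply \eqref{eq:step0} along the same bounded sequence of steps, and then \eqref{eq:cellhigh}:
$$
\int v\,\Big|\sum_\tau z_\tau\Big|^2\lesssim R^\epsilon\sum_\tau\cN_{\tilde\tau}(z_\tau)\lesssim R^\epsilon H^{-1/3}\sum_\tau\|g_\tau\|_2^2=R^\epsilon H^{-1/3}\,.
$$
Thus $\int w|\sum_\tau u_\tau|^2\lesssim R^\epsilon H^{-1/3}$, which is $O(R^{-c})$ for small $\epsilon$. This proves \eqref{eq:second}, and with it Lemma \ref{key}.

\end{document}
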